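\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,booktabs,fullpage}

\newcommand\RR{{\mathbb R}}
\newcommand\FF{{\mathbb F}}
\newcommand\EE{{\mathbb E}}
\newcommand\cI{{\mathcal I}}
\newcommand\Hd{{d_H}}
\DeclareMathOperator\conv{conv}
\DeclareMathOperator\cov{cov}
\DeclareMathOperator*\argmax{arg\,max}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{The Hamming Sensitivity of Truthful Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The Hamming sensitivity of an auction is the largest number of items whose assignment can change under an arbitrarily small perturbation of the reported types.
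  Joswig, Klimm and Spitz showed that its minimum over all truthful one-player auctions with $m$ items lies between $2$ and $m-1$.
  We prove that this minimum is $m/2+O(m/\log m)$, and that for affine maximizers with $n$ players it is $(1-1/n+o(1))\,m$.
  Equivalently, we determine asymptotically how short the longest edge can be in a regular triangulation of a cube or of a power of a simplex.
\end{abstract}

\maketitle

\section{Introduction}
An auction mechanism collects bids for $m$ items from $n$ players and decides who receives which item and at what price.
The values that a player assigns to the items form her \emph{type}, which only she knows.
The mechanism is \emph{dominant strategy incentive compatible} (DSIC), or \emph{truthful}, if reporting the true type is always a best choice for every player.
Since the items are indivisible, the allocation has to jump as the reported types vary continuously.
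This article studies how small these jumps can be made.

As an example, consider one player and three items, each offered at price~$1$.
A player who values every item slightly below $1$ buys nothing, and a player who values every item slightly above $1$ buys everything.
So a tiny change of the report can affect all three items.
Now add a surcharge to every bundle of odd cardinality.
The mechanism remains truthful, and each bundle is still bought by some type.
But no type has two complementary bundles among its best choices, and so a tiny change affects at most two items.

Joswig, Klimm and Spitz~\cite{JKS22} turned such questions into polyhedral geometry.
Building on work of Vidali~\cite{Vidali09}, they proved that the combinatorial types of DSIC one-player mechanisms correspond to the regular subdivisions of the cube $[0,1]^m$.
The journal version~\cite{JKS25} extends this correspondence to affine maximizers and products of simplices.
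The \emph{Hamming sensitivity} $\mu_h(m)$ is the least number $d$ such that some regular subdivision of the cube has only cells of Hamming diameter at most~$d$.
They used their characterization to show that $2\le\mu_h(m)\le m-1$ for $m\ge3$ \cite[\S4]{JKS22}.
These are the best earlier bounds known to us, and they do not decide whether $\mu_h$ is bounded.

\subsection{Our results}
We determine the Hamming sensitivity asymptotically.
For every $m\ge 2$ we show that
\[
  \frac{m+1}{2} \ \le \ \mu_h(m) \ \le \ \frac{m+1}{2}+\frac{4m}{\lfloor\log_2 m\rfloor}
\]
(Theorem~\ref{thm:one}).
The mechanism behind the upper bound also changes the cardinality of the allocated bundle by at most one in each jump, which is optimal.
We further compute $\mu_h(m)$ exactly for all $m\le10$ and for $m\in\{13,14,17,21\}$ (Proposition~\ref{prop:small}).

We then solve the asymptotic problem for any fixed number $n\ge2$ of players.
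For the best affine maximizer, the number of items that can change their owner in one jump is $(1-1/n+o(1))\,m$ (Theorem~\ref{thm:many}).
The lower bound holds for every allocation function whose welfare is within an additive constant of the optimum, whether it is truthful or not (Proposition~\ref{prop:lower}).
Within this class, truthfulness therefore has no effect on the leading term.

The lower bounds are short, and the main work lies in the two constructions.
We do not determine the second-order term.
An exact formula may be hard to obtain, since $\mu_h(m)=(m+1)/2$ can only hold if there is a Hadamard matrix of order $m+1$.

\subsection{Further related work}
Difference sets are treated in the book of Vohra~\cite{Vohra11}, and affine maximizers go back to Roberts~\cite{Roberts79}.
Baldwin and Klemperer~\cite{BK19} classify valuations by the edge directions of the associated regular subdivisions, whereas we are interested in the edge lengths.
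Crowell and Tran~\cite{CT16} describe incentive compatibility through tropical convexity.

Triangulations of cubes have mostly been studied with the aim of using few simplices; see Haiman~\cite{Haiman91} and Orden and Santos~\cite{OS03}, who also build large triangulations from products of smaller ones.
Pulling vertices and refining subdivisions lexicographically are standard tools~\cite{DRS10}, and they underlie our recursions.
From \cite[\S4]{JKS22} we borrow two devices, the surcharge on odd bundles and the price that is quadratic in the cardinality.
The averaging step in our lower bound is the classical argument behind Jung's theorem~\cite{Jung01} and the Plotkin bound~\cite{Plotkin60}.
Our use of many independent blocks in Section~\ref{sec:many} is in the spirit of the Shapley--Folkman lemma~\cite{Starr69}.

\section{Preliminaries}
We fix the notation and recall the link between mechanisms and subdivisions.
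Background can be found in \cite{Nisan07} and \cite{DRS10}.

\subsection{Mechanism design}
Let $\Omega=\Omega_{n,m}$ be the set of matrices $A\in\{0,1\}^{n\times m}$ with exactly one $1$ in each column.
Such a matrix is an \emph{allocation}, and its row $A_i$ is the bundle of player~$i$.
Valuations are additive and utilities are quasi-linear.
A type vector is a matrix $\theta\in\RR^{n\times m}$, and the welfare of $A$ is the scalar product $\theta\cdot A$.
The \emph{Hamming distance} $\Hd(A,B)=m-A\cdot B$ counts the items that have different owners in $A$ and $B$.

For an allocation function $f:\RR^{n\times m}\to\Omega$, the \emph{difference set} $Q_A$ is the closure of $f^{-1}(A)$.
The \emph{indifference complex} $\cI(f)$ consists of the sets of allocations whose difference sets have a common point.
The \emph{sensitivity} of $f$ is the largest Hamming distance between two allocations in a common face of $\cI(f)$.

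An \emph{affine maximizer} chooses an allocation that maximizes $\sum_i w_i\,\theta_i\cdot A_i-p(A)$, for fixed weights $w_i>0$ and a fixed function $p:\Omega\to\RR$.
With weighted VCG payments it is DSIC~\cite{Nisan07}.
Rescaling the types does not alter $\cI(f)$, so we take all weights equal to one.
We call $p$ the \emph{price function} and
\[
  D_p(\theta) \ = \ \argmax_{A\in\Omega}\ \bigl(\theta\cdot A-p(A)\bigr)
\]
the \emph{demand set} of $\theta$.
If $A\in D_p(\theta)$, then $D_p(\theta+\epsilon A)=\{A\}$ for all $\epsilon>0$.
Hence $Q_A=\{\theta\mid A\in D_p(\theta)\}$, however ties are broken.
The sensitivity of the affine maximizer is thus
\[
  \sigma(p) \ = \ \max\{\Hd(A,B)\mid A,B\in D_p(\theta)\text{ for some }\theta\} \enspace ,
\]
and we let $\mu_h(n,m)=\min_p\sigma(p)$.

In the one-player setting the outcomes are the bundles $a\in\{0,1\}^m$ and the types are the vectors $\theta\in\RR^m$.
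As in \cite{JKS22}, every bundle has a finite price.
The DSIC allocation functions are then those that choose a bundle in $D_p(\theta)=\argmax_a(\theta\cdot a-p(a))$, for some $p:\{0,1\}^m\to\RR$ \cite[\S3]{JKS22}.
Consequently $\mu_h(m)=\min_p\sigma(p)$.
Giving the unsold items to a second player identifies $\{0,1\}^m$ with $\Omega_{2,m}$ and preserves the demand sets and the distances.
So $\mu_h(m)=\mu_h(2,m)$.

\subsection{Polyhedral geometry}
The polytope $\conv\Omega$ is a product of $m$ simplices, and it has dimension $(n-1)m$.
The polytopes $\conv D_p(\theta)$ are the cells of the regular subdivision of $\conv\Omega$ induced by $p$.
Every regular subdivision has a regular refinement that is a triangulation \cite[Lemma~2.3.15]{DRS10}.
Thus $\mu_h(n,m)$ is also the least possible Hamming length of the longest edge in a regular triangulation of $\Omega$.

\begin{definition}[Gap]
  A \emph{resampling} of $A,B\in\Omega$ is a random allocation $X$ with $\EE X=(A+B)/2$.
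  The \emph{gap} of $A$ and $B$ is
  \[
    \gamma_p(A,B) \ = \ \frac{p(A)+p(B)}{2}-\min_X\ \EE\,p(X) \enspace ,
  \]
  where $X$ ranges over all resamplings.
\end{definition}

The minimum is the value of a feasible and bounded linear program, so it is attained.

\begin{lemma}\label{lem:basic}
  \begin{enumerate}
  \item We have $\gamma_p(A,B)\ge0$, with equality if $A$ and $B$ lie in a common demand set.
  \item We have $\mu_h(n,m+m')\le\mu_h(n,m)+\mu_h(n,m')$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  A fair coin flip between $A$ and $B$ is a resampling, so the gap is nonnegative.
  If $A,B\in D_p(\theta)$, then every resampling satisfies $\EE(\theta\cdot X-p(X))\le\theta\cdot(A+B)/2-(p(A)+p(B))/2$, and the linear terms cancel.
  For the second claim, add two price functions on disjoint sets of items.
  The demand sets of the sum are the products of the demand sets of the summands.
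\end{proof}

\section{Lower Bounds}
The idea is to find a face of the indifference complex whose convex hull contains the barycenter of $\conv\Omega$.
For an affine maximizer a suitable cell of the subdivision will do.
A fixed point argument gives the same conclusion without truthfulness.

\begin{proposition}\label{prop:lower}
  Let $n\ge2$, and let $f:\RR^{n\times m}\to\Omega$ be any function for which there is a constant $c$ with $\theta\cdot f(\theta)\ge\max_{A}\theta\cdot A-c$ for all $\theta$.
  Then the sensitivity of $f$ is at least $((n-1)m+1)/n$.
  If $n=2$ and equality holds, then there is a Hadamard matrix of order $m+1$.
\end{proposition}
\begin{proof}
  Let $U$ be the matrix with all entries $1/n$, and let $W$ be the space of matrices with column sums zero.
  The function $\max_A\theta\cdot A=\sum_j\max_i\theta_{i,j}$ is continuous, positively homogeneous and positive on $W\setminus\{0\}$.
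  So it exceeds $c$ on the boundary of a large Euclidean ball $\mathcal B\subset W$ centered at the origin.
  Let $F(\theta)=\conv\{A\mid\theta\in Q_A\}$.
  The correspondence $F$ has nonempty convex values and a closed graph.
  By the assumption on $f$ and continuity, $\theta\cdot Y>0$ whenever $\theta\in\partial\mathcal B$ and $Y\in F(\theta)$.

  Let $\Pi:W\to\mathcal B$ be the nearest point map.
  By Kakutani's theorem~\cite{Kakutani41}, the correspondence $(\theta,Y)\mapsto\{\Pi(\theta+U-Y)\}\times F(\theta)$ on $\mathcal B\times\conv\Omega$ has a fixed point $(\theta,Y)$.
  If $Y\ne U$, then $\theta\in\partial\mathcal B$ and $U-Y=t\theta$ for some $t>0$.
  As $\theta\cdot U=0$, this gives $\theta\cdot Y<0$, a contradiction.
  Hence $U\in F(\theta)$.

  Put $r=(n-1)m+1$.
  By Carath\'eodory's theorem, $U=\sum_s\lambda_sA^s$ is a convex combination of at most $r$ distinct allocations from one face of $\cI(f)$.
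  Two independent draws from the distribution $\lambda$ give any fixed item to different players with probability $1-1/n$.
  Writing $d$ for the sensitivity of $f$, we obtain
  \[
    \frac{r-1}{n} \ = \ \sum_{s\ne s'}\lambda_s\lambda_{s'}\,\Hd(A^s,A^{s'}) \ \le \ \Bigl(1-\sum_s\lambda_s^2\Bigr)\,d \ \le \ \frac{r-1}{r}\,d \enspace .
  \]
  So $d\ge r/n$.
  In the case of equality there are exactly $r$ allocations, with pairwise distance $r/n$.
  For $n=2$, write them as vectors in $\{\pm1\}^m$ and append a coordinate equal to $1$.
  This yields $m+1$ pairwise orthogonal vectors in $\{\pm1\}^{m+1}$.
\end{proof}

Affine maximizers with unit weights satisfy the assumption with $c=\max p-\min p$.
The order of a Hadamard matrix is $1$, $2$ or a multiple of $4$.
Therefore
\begin{equation}\label{eq:lower}
  \mu_h(m) \ \ge \
  \begin{cases}
    (m+3)/2 & \text{if $m\equiv1\pmod 4$ and $m>1$,}\\
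    \lceil (m+1)/2\rceil & \text{otherwise.}
  \end{cases}
\end{equation}

\section{Sensitivity of One-Player Mechanisms}\label{sec:one}
We write $|a|$ for the cardinality of a bundle $a\in\{0,1\}^m$.
The goal of this section is our first main result.

\begin{theorem}\label{thm:one}
  For every $m\ge2$,
  \[
    \frac{m+1}{2} \ \le \ \mu_h(m) \ \le \ \frac{m+1}{2}+\frac{4m}{\lfloor\log_2m\rfloor} \enspace .
  \]
  The upper bound holds for a price function under which, in addition, the cardinalities of any two bundles in a common demand set differ by at most one.
\end{theorem}

The \emph{density} of $a$ is $\rho(a)=|a|/m$, and the \emph{covariance} of two bundles is
\[
  \cov(a,b) \ = \ \frac{a\cdot b}{m}-\rho(a)\rho(b) \enspace .
\]
This is the covariance of $a_j$ and $b_j$ for a uniformly random item $j$, so it is at least $-1/4$.
We call $a$ and $b$ \emph{nested} if $a\le b$ or $b\le a$ coordinatewise.
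If $a\le b$, then $\cov(a,b)=\rho(a)(1-\rho(b))\ge0$.
In general,
\begin{equation}\label{eq:dist}
  \frac{\Hd(a,b)}{m} \ = \ \frac12-\frac{(1-2\rho(a))(1-2\rho(b))}{2}-2\cov(a,b) \enspace .
\end{equation}
So we look for prices under which simultaneously demanded bundles have almost nonnegative covariance.
To make an induction possible, we ask this of a larger class of pairs.

\begin{definition}[Compatible Pair]
  Two bundles $a,b$ are \emph{$p$-compatible} if there is a type $\theta$ such that $a$ maximizes $\theta\cdot x-p(x)$ among the bundles $x$ of cardinality $|a|$, and $b$ maximizes it among the bundles of cardinality $|b|$.
\end{definition}

The construction splits the items into two halves and prices the difference of the two densities.
The price is concave in this difference, except for a steep convex kink slightly away from zero.
If a compatible pair is nested in neither half, then both bundles are tilted to the same side, which adds to their covariance.
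If it is nested in one half, then only the other half passes on an error.

\begin{proposition}\label{prop:cov}
  For all integers $h\ge1$ and $m\ge2^h$ there is a price function $p$ on $\{0,1\}^m$ such that $\cov(a,b)\ge-2/h$ for all $p$-compatible pairs $a,b$.
\end{proposition}
\begin{proof}
  For $h\le8$ any price function works.
  Assume the claim for some $h\ge8$, and let $m\ge2^{h+1}$.
  Split the items into halves of sizes $m_1=\lfloor m/2\rfloor$ and $m_2=\lceil m/2\rceil$, both at least $2^h$.
  Let $p'$ and $p''$ be the price functions given by the induction hypothesis, and let $\lambda_i=m_i/m$.
  Note that $2/9\le\lambda_1\lambda_2\le1/4$.
  We write bundles as $x=(x',x'')$, where densities and covariances of the parts are taken within the respective half.
  Put
  \[
    t(x)=\rho(x')-\rho(x'')\in[-1,1] \enspace , \qquad \delta=\frac1{m_1}+\frac1{m_2}\le2^{1-h} \enspace , \qquad \tau=\frac3h+\delta \enspace .
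  \]
  Trading an item of one half for an item of the other half changes $t$ by $\pm\delta$.
  For a large number $M$, let
  \[
    p(x) \ = \ M^2\,|t(x)-\tau|-M\,t(x)^2+p'(x')+p''(x'') \enspace .
  \]

  Let $a,b$ be $p$-compatible.
  Replacing $a'$ by a bundle of the same cardinality changes neither $|a|$ nor $t(a)$, and the same holds for $a''$, $b'$ and $b''$.
  Hence $a',b'$ are $p'$-compatible and $a'',b''$ are $p''$-compatible, so both covariances are at least $-2/h$.
  Expanding the definition gives
  \begin{equation}\label{eq:split}
    \cov(a,b) \ = \ \lambda_1\cov(a',b')+\lambda_2\cov(a'',b'')+\lambda_1\lambda_2\,t(a)\,t(b) \enspace .
  \end{equation}

  Consider a list of two or three bundles, each equal to $a$ or $b$.
  An \emph{exchange} replaces each entry by a bundle of the same cardinality, in such a way that the vector sum of the list stays the same.
  By compatibility, an exchange cannot lower the total price of the list.
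  There are only finitely many lists of at most three bundles.
  So we can choose $M$, independently of $a$ and $b$, so large that the following holds.
  \begin{itemize}
  \item[($*$)] No exchange lowers the sum of the values $|t-\tau|$, and no exchange keeps this sum fixed while raising the sum of the values $t^2$.
  \end{itemize}

  \emph{Case 1: neither $a',b'$ nor $a'',b''$ are nested.}
  Then, for $i=1,2$, the $i$-th half contains an item $j_i$ that is in $b$ but not in $a$, and an item $k_i$ that is in $a$ but not in $b$.
  With $e_j$ denoting unit vectors, consider the bundles
  \[
    a^+=a+e_{j_1}-e_{k_2} \enspace , \qquad a^-=a-e_{k_1}+e_{j_2} \enspace , \qquad b^*=b-e_{j_1}+e_{k_1}-e_{j_2}+e_{k_2} \enspace .
  \]
  Passing from $(a,a,b)$ to $(a^+,a^-,b^*)$ is an exchange, with $t(a^\pm)=t(a)\pm\delta$ and $t(b^*)=t(b)$.
  It raises the sum of the values $t^2$ by $2\delta^2$.
  If $t(a)\le\tau-\delta$, it leaves the sum of the values $|t-\tau|$ unchanged, contradicting ($*$).
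  Thus $t(a)>3/h$, and by symmetry $t(b)>3/h$.
  Now \eqref{eq:split} yields
  \[
    \cov(a,b) \ \ge \ -\frac2h+\frac29\cdot\frac9{h^2} \ \ge \ -\frac2{h+1} \enspace .
  \]

  \emph{Case 2: $a',b'$ or $a'',b''$ are nested.}
  Let $\eta=(1+1/m)/h$.
  Each of the first two terms in \eqref{eq:split} is at least $-\eta$, and one of them is nonnegative.
  We claim that
  \begin{equation}\label{eq:case2}
    \cov(a,b) \ \ge \ -\eta-\tau/4 \enspace .
  \end{equation}
  This is clear if $t(a)t(b)\ge0$.
  Otherwise, by symmetry, we may assume $t(a)>0>t(b)$.
  Then
  \[
    |t(a)t(b)| \ \le \ \rho(a')\bigl(1-\rho(b')\bigr) \qquad\text{and}\qquad |t(a)t(b)| \ \le \ \bigl(1-\rho(a'')\bigr)\rho(b'') \enspace .
  \]
  If $a'\le b'$, the first bound equals $\cov(a',b')$.
  So the first and third terms in \eqref{eq:split} have a nonnegative sum, and $\cov(a,b)\ge-\eta$.
  If $b''\le a''$, the second bound equals $\cov(a'',b'')$, and we conclude in the same way.

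  In the remaining situation, the first half contains an item $k$ that is in $a$ but not in $b$, and the second half contains an item $j$ that is in $b$ but not in $a$.
  Passing from $(a,b)$ to $(a-e_k+e_j,\,b+e_k-e_j)$ is an exchange that lowers $t(a)$ and raises $t(b)$ by $\delta$.
  Since $t(b)+\delta<\tau$, it lowers $|t(b)-\tau|$ by $\delta$.
  If $t(a)>\tau$, it raises $|t(a)-\tau|$ by less than $\delta$, contradicting ($*$).
  Hence $t(a)\le\tau$, the third term in \eqref{eq:split} is at least $-\tau/4$, and \eqref{eq:case2} follows.

  Finally,
  \[
    \eta+\frac\tau4 \ \le \ \frac7{4h}+\frac{h+1}{h\,2^{h+1}} \ \le \ \frac2{h+1} \enspace .
  \]
  The last inequality is equivalent to $(h+1)^2\le(h-7)2^{h-1}$, which holds for all $h\ge8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
  The lower bound is contained in \eqref{eq:lower}.
  For the upper bound, let $h=\lfloor\log_2m\rfloor$, take $p$ from Proposition~\ref{prop:cov}, and put $q(x)=p(x)+M|x|^2$ with $M>\max p-\min p$.
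  Let $a,b\in D_q(\theta)$.
  If $|a|\ge|b|+2$, then moving an item that is in $a$ but not in $b$ from $a$ to $b$ lowers $|a|^2+|b|^2$ by at least two.
  This lowers $q(a)+q(b)$ and contradicts Lemma~\ref{lem:basic}(1).
  So the two cardinalities differ by at most one, which implies $(m-2|a|)(m-2|b|)\ge-1$.
  Moreover, $a$ and $b$ are $p$-compatible, since $q-p$ depends on the cardinality only.
  By \eqref{eq:dist} we get $\Hd(a,b)\le m/2+1/(2m)+4m/h$.
\end{proof}

\begin{remark}
  The upper bound extends to multiple copies of items, a setting proposed in \cite[\S5]{JKS22}.
  Let $x$ range over $\prod_j\{0,\dots,c_j\}$ with all $c_j\ge1$.
  Charge $p(x\bmod 2)+M\sum_jx_j^2$, where $\sigma(p)=\mu_h(m)$ and $M>\max p-\min p$.
  Moving one copy from one bundle to the other shows, as above, that two bundles in a common demand set differ by at most one in each coordinate.
  So they lie in a common unit cube, on which the price is a reflected copy of $p$ plus an affine function.
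  Their $\ell_1$-distance is thus at most $\mu_h(m)$, regardless of the numbers of copies.
\end{remark}

For few items, a construction from coding theory is much better than Theorem~\ref{thm:one}.

\begin{proposition}\label{prop:small}
  Equality holds in \eqref{eq:lower} for all $m\le10$ and for $m\in\{13,14,17,21\}$; see Table~\ref{tab:small}.
\end{proposition}
\begin{proof}
  We have $\mu_h(1)=1$, and $\mu_h(3)=2$ by \cite[\S4]{JKS22}.
  We show that $\mu_h(7)\le4$.
  Index seven items by the nonzero vectors $v\in\FF_2^3$.
  The \emph{simplex code} $C$ consists of the eight bundles $(\ell(v))_v$, where $\ell$ is a linear form on $\FF_2^3$.
  They have even cardinality and pairwise distance four.
  Let $p$ be $0$ on $C$, let it be $1$ on the other even bundles, and $3$ on the odd bundles.
  Given $a,b$ with $\Hd(a,b)\ge5$, let $G$ be the smallest face of the cube containing both.
  By Lemma~\ref{lem:basic}(1) it suffices to show $\gamma_p(a,b)>0$.

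  If $\Hd(a,b)$ is odd, then one of the two bundles is odd, and their average price is at least $3/2$.
  A uniformly random even vertex of $G$ is a resampling of price at most $1$.
  If $\Hd(a,b)=6$, then at most one of the two bundles lies in $C$, and their average price is at least $1/2$.
  The face $G$ is given by fixing a single coordinate $v$.
  Every other nonzero vector $v'$ is linearly independent of $v$, so $\ell(v')$ is uniformly distributed when $\ell(v)$ is prescribed.
  Hence a uniformly random element of $C\cap G$ is a resampling of price $0$.

  By Lemma~\ref{lem:basic}(2), if $m$ is a sum of $r$ numbers from $\{1,3,7\}$, then $\mu_h(m)\le(m+r)/2$.
  The even values of $m$ in the statement are sums of two such numbers, and $5$, $9$, $13$, $17$, $21$ are sums of three.
\end{proof}

\begin{table}[tb]
  \caption{Exact values of the Hamming sensitivity}
  \label{tab:small}
  \begin{tabular*}{\linewidth}{@{\extracolsep{\fill}}lrrrrrrrrrrrrrr@{}}\toprule
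    $m$ & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10 & 13 & 14 & 17 & 21 \\
    \midrule
    $\mu_h(m)$ & 1 & 2 & 2 & 3 & 4 & 4 & 4 & 5 & 6 & 6 & 8 & 8 & 10 & 12 \\
    \bottomrule
  \end{tabular*}
\end{table}

\section{Sensitivity of Affine Maximizers}\label{sec:many}
Our second main result shows that Proposition~\ref{prop:lower} is asymptotically tight for every number of players.

\begin{theorem}\label{thm:many}
  For every fixed $n\ge2$ and $m\to\infty$,
  \[
    \Bigl(1-\frac1n\Bigr)m+\frac1n \ \le \ \mu_h(n,m) \ \le \ \Bigl(1-\frac1n\Bigr)m+O_n\biggl(\frac{m\,(\log\log m)^{3/2}}{(\log m)^{1/2}}\biggr) \enspace .
  \]
\end{theorem}

The construction is again recursive, but now each level uses many blocks and examines the share of a single player.
If that share is large, the price forces the two allocations to agree on almost a $1/n$ fraction of the items.
Otherwise the blocks can be resampled independently at almost no cost, and the next level takes over.
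The players are examined in turn, and some player always holds a share of at least $1/n$.

Throughout this section, $1/\delta$ is an integer larger than $3n$, and $z=1/n-3\delta>0$.
For allocations $A,B\in\Omega_{n,N}$, let $x_i(A)=|A_i|/N$ be the \emph{share} of player $i$, and let $g(A,B)=A\cdot B/N$ be the \emph{agreement}.
The vector $x(A)$ of all shares lies in the standard simplex $\Delta\subset\RR^n$.
We use the ramp function
\[
  \varphi(s) \ = \ \min\Bigl\{1,\ \max\Bigl\{0,\ \frac{s-z-\delta}{\delta}\Bigr\}\Bigr\} \enspace .
\]
It is $(1/\delta)$-Lipschitz, it vanishes for $s\le z+\delta$, it equals one for $s\ge z+2\delta$, and it is convex on $[0,z+2\delta]$.

\begin{lemma}\label{lem:ramp}
  Let $N$ be a multiple of $1/\delta$, and let $A,B\in\Omega_{n,N}$.
  Suppose that $g(A,B)<z$ and $\max\{x_i(A),x_i(B)\}>z+2\delta$ for some player $i$.
  Then there is a resampling $X$ of $A$ and $B$ with
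  \[
    \EE\,\varphi(x_i(X)) \ \le \ \frac{\varphi(x_i(A))+\varphi(x_i(B))}{2}-\frac\delta2 \enspace .
  \]
\end{lemma}
\begin{proof}
  Let $S$ be the set of items that player $i$ receives in exactly one of $A$ and $B$.
  Since $A_i\cdot B_i<zN$, we have $|S|>2\delta N$.
  So $\beta=\delta N/|S|$ satisfies $\delta\le\beta<1/2$.
  Let
  \[
    \pi \ = \ \frac{1/2-\beta}{1-\beta} \ \le \ \frac12-\frac\delta2 \enspace .
  \]
  With probability $\pi$ put $T=S$, and otherwise let $T$ be a uniformly random subset of $S$ of cardinality $\delta N$.
  Each item of $S$ lies in $T$ with probability $\pi+(1-\pi)\beta=1/2$.
  Let $X$ give the items of $T$ to player $i$, and each item of $S\setminus T$ to the player other than $i$ who owns it in $A$ or $B$.
  Outside $S$, let $X$ follow $A$ or $B$ according to a fair coin.
  Then $X$ is a resampling.
  If $T\ne S$, then $x_i(X)<z+\delta$, and so $\EE\,\varphi(x_i(X))\le\pi$.
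  On the other hand, $\varphi(x_i(A))+\varphi(x_i(B))\ge1$.
\end{proof}

We now define the prices.
Let
\[
  L=n\bigl\lceil\delta^{-1}\ln\delta^{-1}\bigr\rceil \enspace , \qquad K=L^2(3/\delta)^{2L+4} \enspace , \qquad N_h=K^h/\delta \enspace , \qquad w_h=\frac2\delta\,(3/\delta)^h \enspace .
\]
Let $p_0$ be the zero function on $\Omega_{n,N_0}$.
For $0\le h<L$, let $i(h)\in\{1,\dots,n\}$ be the player with $i(h)\equiv h+1\pmod n$.
Split $N_{h+1}$ items into $K$ blocks of size $N_h$, write $A^1,\dots,A^K$ for the restrictions of $A$ to the blocks, and put
\[
  p_{h+1}(A) \ = \ w_h\,\varphi\bigl(x_{i(h)}(A)\bigr)+\frac1K\sum_{k=1}^Kp_h(A^k) \enspace .
\]
By induction, $0\le p_h\le(3/\delta)^h-1$.

The progress of the recursion is measured by concave functions $E_h:\Delta\to[0,1]$.
For $h=sn+r$ with $0\le r<n$, let
\[
  E_h(\xi) \ = \ (1-\delta)^s\,\min\Bigl\{1,\ \frac{1-\xi_1}{1-z-2\delta},\ \dots,\ \frac{1-\xi_r}{1-z-2\delta}\Bigr\} \enspace .
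\]
In particular, $E_0=1$ and $E_L=(1-\delta)^{L/n}\le\delta$.
We claim that
\begin{equation}\label{eq:mono}
  E_h(\xi) \ \le \ E_{h+1}(\xi) \qquad\text{whenever}\qquad \xi_{i(h)}\le z+2\delta \enspace .
\end{equation}
Indeed, $i(h)=r+1$, and the condition says that adding the term for $\xi_{r+1}$ does not change the minimum.
This settles the case $r+1<n$.
For $r+1=n$, the enlarged minimum involves all coordinates, and one of them is at least $1/n=z+3\delta$.
So the minimum is at most $(1-z-3\delta)/(1-z-2\delta)\le1-\delta$, as required.

\begin{proposition}\label{prop:gap}
  Let $0\le h\le L$ and $A,B\in\Omega_{n,N_h}$, and put $\xi=(x(A)+x(B))/2$.
  Then
  \[
    g(A,B)+\gamma_{p_h}(A,B) \ \ge \ z\bigl(1-E_h(\xi)\bigr)-\frac{h\delta}{L} \enspace .
  \]
\end{proposition}
\begin{proof}
  For $h=0$ the right-hand side is zero.
  Assume the claim for some $h<L$, let $A,B\in\Omega_{n,N_{h+1}}$, and write $i=i(h)$.
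  The right-hand side is at most $z$ and the gap is nonnegative.
  So we may assume $g(A,B)<z$.

  If $\max\{x_i(A),x_i(B)\}>z+2\delta$, then the resampling from Lemma~\ref{lem:ramp} shows that
  \[
    \gamma_{p_{h+1}}(A,B) \ \ge \ w_h\,\frac\delta2-\max p_h \ \ge \ 1 \enspace ,
  \]
  and we are done.

  Now let $x_i(A)$ and $x_i(B)$ be at most $z+2\delta$.
  In each block $k$ choose a resampling of $A^k$ and $B^k$ that attains the minimum in the definition of $\gamma_{p_h}(A^k,B^k)$.
  Drawing these independently gives a resampling $X$ of $A$ and $B$.
  The share $x_i(X)$ has mean $\xi_i$, and it is the average of $K$ independent random variables with values in $[0,1]$.
  Hence $\EE\,|x_i(X)-\xi_i|\le1/(2\sqrt K)$.
  The Lipschitz bound and the convexity of $\varphi$ on $[0,z+2\delta]$ give
  \[
    \EE\,\varphi(x_i(X)) \ \le \ \varphi(\xi_i)+\frac1{2\delta\sqrt K} \ \le \ \frac{\varphi(x_i(A))+\varphi(x_i(B))}{2}+\frac1{2\delta\sqrt K} \enspace .
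  \]
  By the choice of $K$ we have $w_h/(2\delta\sqrt K)\le\delta/L$.
  Therefore
  \[
    \gamma_{p_{h+1}}(A,B) \ \ge \ \frac1K\sum_{k=1}^K\gamma_{p_h}(A^k,B^k)-\frac\delta L \enspace .
  \]
  The agreement $g(A,B)$ is the average of the agreements in the blocks, and $\xi$ is the average of the vectors $\xi^k=(x(A^k)+x(B^k))/2$.
  The induction hypothesis and the concavity of $E_h$ now yield
  \begin{align*}
    g(A,B)+\gamma_{p_{h+1}}(A,B) \ &\ge \ z\Bigl(1-\frac1K\sum_{k=1}^KE_h(\xi^k)\Bigr)-\frac{(h+1)\delta}{L}\\
    &\ge \ z\bigl(1-E_h(\xi)\bigr)-\frac{(h+1)\delta}{L} \enspace .
  \end{align*}
  Since $\xi_i\le z+2\delta$, we may replace $E_h$ by $E_{h+1}$ according to \eqref{eq:mono}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
  The lower bound is Proposition~\ref{prop:lower}.
  Two allocations in a common demand set of $p_L$ have gap zero.
  By Proposition~\ref{prop:gap} their agreement is at least $z(1-\delta)-\delta\ge1/n-5\delta$.
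  Hence $\mu_h(n,N_L)\le(1-1/n+5\delta)N_L$.
  Split $m$ items into blocks of size $N_L$ and fewer than $N_L$ remaining items.
  Lemma~\ref{lem:basic}(2) gives
  \[
    \mu_h(n,m) \ \le \ \Bigl(1-\frac1n+5\delta\Bigr)m+N_L \enspace .
  \]
  We have $\log N_L=O(L^2\log\delta^{-1})=O(n^2\delta^{-2}\log^3\delta^{-1})$.
  Choose
  \[
    \frac1\delta \ = \ \biggl\lfloor\frac{c\,(\log m)^{1/2}}{n\,(\log\log m)^{3/2}}\biggr\rfloor
  \]
  with a sufficiently small absolute constant $c>0$.
  For large $m$ we then have $1/\delta>3n$ and $N_L\le\sqrt m$, and the upper bound follows.
\end{proof}

\begin{remark}
  Multiplying $p$ by a positive constant does not change $\sigma(p)$.
  So the bound of Theorem~\ref{thm:many} is achieved by DSIC mechanisms whose welfare is within an arbitrarily small additive constant of the optimum.
\end{remark}

\section{Conclusion}
Two independent, uniformly random allocations disagree on a $1-1/n$ fraction of the items on average.
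We showed that every affine maximizer has a jump of this size, and that suitable prices exclude all jumps that are substantially larger.
In particular, the $m$-cube has a regular triangulation whose edges have Euclidean length at most $(1+o(1))\sqrt{m/2}$, and the constant is best possible.

The lower-order terms remain open.
The smallest case that we leave undecided is $\mu_h(11)\in\{6,7\}$.
Equality in \eqref{eq:lower} for all $m$ would imply the Hadamard conjecture; see \cite{EKLO26} for its current status.
Our error term, on the other hand, comes from a recursion of logarithmic depth, and we do not know whether it can be reduced.

\begin{question}
  What is the order of growth of $\mu_h(m)-m/2$?
  Is it unbounded, and is it $O(m^{1-\epsilon})$ for some $\epsilon>0$?
\end{question}

\end{document}
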